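# Exact Asymptotic Energy and Size of Quantum Hall Skyrmions at Weak Zeeman Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy of a skyrmion with many reversed spins directly from the Coulomb Hamiltonian of the lowest Landau level at $\nu=1$. With $K$ reversed spins, the exact many-body energy is $4\pi\rho_s+(3\pi^2/128+o(1))\sqrt{\ln K/K}$. The charge structure factor converges to that of a classical skyrmion of radius $2\sqrt{K/\ln K}$. It follows that the gap at Zeeman energy $g\to0$ is $8\pi\rho_s+(3/16+o(1))[3\pi^4g\ln(1/g)]^{1/3}$, as conjectured from the sigma model. The gap has infinitely many kinks, and two like skyrmions bind at small $g$. These results hold for any sample thickness, and the lower bounds apply to arbitrary correlated states.

&nbsp;

The charge carriers of the $\nu=1$ quantum Hall ferromagnet are spin textures [1,2], as NMR and tilted-field experiments have shown [3]. Xie and He [4] diagonalized systems of 10 and 12 electrons on a sphere. They identified a band of states with $L=S$ as the quantum form of a classical skyrmion, and found kinks in the gap where the skyrmion changes size. Exact skyrmion states are known for the hard-core interaction [5], but their energy does not depend on their size. For the Coulomb interaction, large skyrmions have been treated by Hartree-Fock and effective-action methods [2,6] and, most recently, by correlated trial states [7]. A matched trial profile in the classical sigma model gives a $(g|\ln g|)^{1/3}$ law for the energy [1]. Its coefficient was corrected in Ref. [8], whose authors point out that the asymptotics lacks a rigorous basis. The logarithm matters, because the prediction that skyrmions pair [8,9] rests on it. We know of no matching lower bound for the electron Hamiltonian.

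In this paper we prove that bound, with the logarithm and the sharp constant. We show that a weak measurement of the spin density turns any low-energy state into a classical skyrmion at negligible cost. We then show that the $1/r$ tail of this skyrmion survives far from the core, so that the number of reversed spins limits its radius.

We work in the infinite plane, in units $l=e^2/\epsilon l=1$. A state of charge $Z$ with $K$ reversed spins has $K$ spin-down electrons and $K+Z$ holes in the filled spin-up level. The operator $\hat K$ counts the reversed spins. For a bounded orbital operator $A$, let $\rho(A)$ be the sum of $A$ over these electrons minus the sum of $A^T$ over the holes. Then $\rho(1)=-Z$ and $[\rho(A),\rho(B)]=\rho([A,B])$. For trace-class $A$ we have $\rho(A)=\sum_\sigma c_\sigma^\dagger Ac_\sigma-\operatorname{tr}A$ and $\|\rho(A)\|\le3\|A\|_1$.

Let $\mathbf R$ be the guiding center, $\rho_{\mathbf q}=\rho(e^{i\mathbf q\cdot\mathbf R})$, $S(\mathbf q)=\langle\rho_{\mathbf q}^\dagger\rho_{\mathbf q}\rangle$, and $\bar S(q)$ the angular average of $S$. Measured from the ferromagnet, and up to a chemical potential term that cancels in the gap, the projected interaction is
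$$\langle H\rangle=\frac12\int_0^\infty w(q)\,e^{-q^2/2}\,\bar S(q)\,dq,\tag{1}$$
$$w(q)=\frac1\pi\int|\hat f(k)|^2\frac{q\,dk}{q^2+k^2}.\tag{2}$$
Here $f$ is any fixed probability distribution across the well. Thus $w\le1$ and $w(0^+)=1$, and $w\equiv1$ at zero thickness.

Let $E(K)$ be the bottom of the spectrum for $Z=1$. By particle-hole symmetry the opposite charge has the same spectrum. We define
$$E_\infty=4\pi\rho_s=\frac14\int_0^\infty w\,q^2e^{-q^2/2}dq,\qquad \Delta(g)=g+2\min_K\,[E(K)+gK].\tag{3}$$
The quantity $\Delta$ is the gap at infinite wave vector studied in Ref. [4]. Put $\lambda_K=2\sqrt{K/\ln K}$ and $F(t)=t\,\mathrm K_1(t)$, with $\mathrm K_1$ the modified Bessel function. We prove four statements.

(i) As $K\to\infty$,
$$E(K)=E_\infty+\Big(\frac{3\pi^2}{128}+o(1)\Big)\sqrt{\frac{\ln K}{K}}.\tag{4}$$

(ii) For any states with $Z=1$, $K$ reversed spins and energy $E(K)+o(1/\lambda_K)$, and for every fixed $t_0$,
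$$\int_0^{t_0}\big|\bar S(t/\lambda_K)-F(t)^2\big|\,dt\to0.\tag{5}$$

(iii) As $g\to0$, the gap and every minimizer $K_g$ in Eq. (3) obey
$$\Delta(g)-2E_\infty\sim\frac3{16}\Big(3\pi^4g\ln\frac1g\Big)^{1/3},\qquad K_g\sim\frac1{32}\Big(\frac{3\pi^4}{g^2}\ln\frac1g\Big)^{1/3}.\tag{6}$$
The gap is piecewise linear, with infinitely many kinks that accumulate only at $g=0$.

(iv) For all small $g>0$, there is a state of charge two with lower energy than two separated skyrmions.

Below, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the large parameter. The symbol $\lessapprox$ allows in addition a fixed power of $\ln K$.

We begin with the upper bound. With $z=x_1+ix_2$ and $n_+=n_1+in_2$, the classical skyrmion [10] of unit radius is
$$n^0_+=\frac{2z}{1+|z|^2},\qquad n^0_3=\frac{|z|^2-1}{|z|^2+1}.\tag{7}$$
At radius $\lambda$ its density is $|\nabla\mathbf n|^2/8\pi=\lambda^2/\pi(\lambda^2+|x|^2)^2$. This has Fourier transform $F(\lambda q)$ and Coulomb energy $(2\lambda)^{-1}\int_0^\infty F^2=3\pi^2/64\lambda$.

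For $Z=1,2$ take a determinant of the type introduced in Ref. [2], with normalized orbitals
$$\phi_j=u_j|j\downarrow\rangle+v_j|j+Z\uparrow\rangle,\qquad \frac{u_j}{v_j}=\chi_j\Big(\frac{\lambda^2}2\Big)^{Z/2}\sqrt{\frac{j!}{(j+Z)!}},\qquad j\ge0.\tag{8}$$
Here $\chi_j=(1-j/J)_+$ and $J=\lceil\lambda^3\ln\lambda\rceil$. Let $\gamma$ project on these orbitals and let $b^\dagger|j\rangle=\sqrt{j+1}\,|j+1\rangle$. Wick's theorem gives $S=|\langle\rho_{\mathbf q}\rangle|^2+\frac12\|[\gamma,e^{i\mathbf q\cdot\mathbf R}]\|_2^2$. Since $\|[\gamma,e^{i\mathbf q\cdot\mathbf R}]\|_2\le\|[\gamma,\mathbf q\cdot\mathbf R]\|_2$, the last term has angular average at most $\frac12q^2\|[\gamma,b^\dagger]\|_2^2$.

The squared norm of $(1-\gamma)b^\dagger\phi_j$ is
$$A_j=v_j^2v_{j+1}^2(\chi_j-\chi_{j+1})^2\Big(\frac{\lambda^2}2\Big)^Z\frac{(j+1)!}{(j+Z)!}.$$
That of $(1-\gamma)b\phi_{j+1}$ is $A_j+Z(u_j^2-u_{j+1}^2)$, and that of $(1-\gamma)b\phi_0$ is $Zv_0^2$. Therefore $\|[\gamma,b^\dagger]\|_2^2=Z+2\sum A_j=Z+o(1/\lambda)$, and
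$$\langle H\rangle\le ZE_\infty+U+o(1/\lambda),\tag{9}$$
where $U$ is the zero-thickness Coulomb energy of the mean charge.

Orbital $j$ carries charge $u_{j-Z}^2-u_j^2\ge0$, with $u_j=1$ for $j<0$. This charge is $\lesssim\lambda^{-2}$, because $v_0^2\lesssim\lambda^{-2}$ and
$$|du^2/dj|\le u^2v^2\big[Z/(j+1)+2/J\chi_j\big]\lesssim\lambda^{-2}.$$
Hence $U\lesssim1/\lambda$. For $Z=1$, the charge in the orbitals $j>\lambda^2r^2/2$ tends to $1/(1+r^2)$. The rescaled densities are thus uniformly bounded probability densities converging weakly to the classical one, so $\lambda U\to3\pi^2/64$.

In this state $\hat K$ is a sum of independent Bernoulli variables. For $Z=1$ its mean is
$$\sum u_j^2\le\tfrac12\lambda^2\ln(1+2J/\lambda^2)\sim\tfrac12\lambda^2\ln\lambda .$$
With $\lambda=(1-\varepsilon)\lambda_K$, we therefore have $\hat K\le K$ with probability tending to one. Now $E(K)$ is nonincreasing, since a distant magnon of arbitrarily small energy can be added to any state [7]. Also $E(K)\ge E_\infty$, by Eq. (15) below. It follows that
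$$E(K)-E_\infty\le\frac{\langle H\rangle-E_\infty}{\Pr(\hat K\le K)}.$$
Letting $\varepsilon\to0$ proves the upper bound in Eq. (4).

The lower bound uses four sets of inequalities for states with $Z=1$. Let $|x\rangle$ be the coherent orbital at $x$, with projector $P_x$ and annihilators $c_\sigma(x)$. Write $\int_x=\int d^2x/2\pi$. Let $\Pi_0(x)$ and $\Pi_2(x)$ project on this orbital being empty and doubly occupied. Their means are $p_0$ and $p_2$, and $p=p_0+p_2$. Let $\boldsymbol\sigma(x)=c^\dagger\boldsymbol\sigma c$ be the spin of the orbital, and put $\mathbf m=\langle\boldsymbol\sigma(x)\rangle$, $D=\int_x\Pi_2$ and $\delta=\langle D\rangle$. Since $\rho(P_x)=\Pi_2-\Pi_0$,
$$e^{-q^2/4}\rho_{\mathbf q}=\int_xe^{i\mathbf q\cdot x}(\Pi_2-\Pi_0),\qquad\int_x\Pi_0=1+D,\qquad\int_x(1-m_3)=2\langle\hat K\rangle+1.\tag{10}$$
If $A_x$ is the magnetic translate of $A$ and $\hat A(\mathbf q)=\operatorname{tr}Ae^{-i\mathbf q\cdot\mathbf R}$, Plancherel's theorem gives
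$$\int_x\langle\rho(A_x)^\dagger\rho(B_x)\rangle=\int\frac{d^2q}{2\pi}\,\hat A^*\hat B\,S(\mathbf q).\tag{11}$$

The first inequality separates the exchange energy from the charging energy. Let $N_j(x)$ be $\rho$ of the projector on the orbitals $0,\dots,j$ centered at $x$. For fixed $x$ these operators commute, take integer values, and satisfy $|N_{j+1}-N_j|\le1$. Hence $N_jN_{j+1}\ge0$ and $N_j^2\ge-N_j$, while $\int_xN_j=-(j+1)$. Put $t=q^2/2$ and let $L_j=L_j^{(1)}(t)$ be the Laguerre polynomials. Equation (11) then gives
$$\int_0^\infty L_jL_{j+1}\,e^{-t}\bar S\,dt\ge0,\qquad\int_0^\infty L_j^2\,e^{-t}\bar S\,dt\ge j+1.\tag{12}$$
For $j=0$ the last integral equals $1+2\delta$.

We expand the interaction in these kernels, in analogy with the Fefferman-de la Llave decomposition of $1/r$ into balls [11]. For $s>0$ let
$$Y_j=\int_0^\infty se^{-sr}\Big(\frac r{1+r}\Big)^{j+1}dr .$$
This sequence decreases strictly from $Y_{-1}=1$ and decays faster than any power of $j$. Integration by parts gives $Y_{j+1}+Y_{j-1}-2Y_j=sY_j/(j+1)$. The $L_j$ obey the same recurrence with $s$ replaced by $-t$ and $L_{-1}=0$. So $W_j=Y_jL_{j+1}-Y_{j+1}L_j$ satisfies
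$$W_{-1}=1,\qquad W_j\to0,\qquad W_{j-1}-W_j=(s+t)\frac{Y_jL_j}{j+1}.$$
Multiplying the last relation by $W_{j-1}+W_j$ and summing, we obtain
$$\frac1{s+t}=\sum_{j\ge0}\Big[\frac{Y_j(Y_{j-1}-Y_{j+1})}{j+1}L_j^2+\Big(\frac{Y_j^2}{j+1}-\frac{Y_{j+1}^2}{j+2}\Big)L_jL_{j+1}\Big].\tag{13}$$
All the coefficients are positive. At fixed $K$ the function $\bar S$ is bounded, and $\int L_j^2e^{-t}dt=j+1$, so we may integrate term by term. By Eq. (12),
$$\int_0^\infty\frac{e^{-t}\bar S\,dt}{s+t}\ge Y_0+2Y_0(1-Y_1)\delta,\qquad Y_0=\int_0^\infty\frac{te^{-t}dt}{s+t}.\tag{14}$$

For $0<\kappa\le1$, define $w_\kappa$ by adding $\kappa^2$ to the denominator in Eq. (2). Then $0\le w-w_\kappa\le\kappa^2/2q^2$ and $w_\kappa\le q/\kappa$. Keeping only $|k|\le k_0q$, with $k_0$ a small constant, shows that $w-w_\kappa\gtrsim1$ for $q\le\kappa$. Integrating Eq. (14) over $k$ with $s=(k^2+\kappa^2)/2$ gives
$$\langle H\rangle-E_\infty\ge c\,\delta+\frac12\int_0^\infty(w-w_\kappa)e^{-q^2/2}\bar S\,dq-\kappa^2,\tag{15}$$
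with $c>0$ independent of $\kappa$ and $K$.

The second set of inequalities concerns $T(x,y)=\|\rho(|x\rangle\langle y|)\Psi\|^2$. With spin quantized along any unit vector $\mathbf n$,
$$\rho(|x\rangle\langle y|)=c_\downarrow^\dagger(x)c_\downarrow(y)-c_\uparrow(y)c^\dagger_\uparrow(x).$$
Hence
$$T(x,y)\le[1-\mathbf m(x)\cdot\mathbf n]+[1-\mathbf m(y)\cdot\mathbf n]+p(x)+p(y).\tag{16}$$
For orthogonal orbitals with occupations $N_x$ and $N_y$, the anticommutation rules give $2T=\langle2N_y-N_xN_y-\boldsymbol\sigma(x)\cdot\boldsymbol\sigma(y)\rangle$. The actual overlap has modulus $e^{-|x-y|^2/4}$, so
$$1-\operatorname{Re}\langle\boldsymbol\sigma(x)\cdot\boldsymbol\sigma(y)\rangle\lesssim T(x,y)+p(x)+p(y)+e^{-|x-y|^2/4}.\tag{17}$$
We also need an analogue of the moving-particle lemma for lattice gases [12]. For $|x-y|\ge1$, divide the segment from $x$ to $y$ into $N=\lceil|x-y|\rceil$ equal parts by points $x_0,\dots,x_N$. Then
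$$T(x,y)\lesssim N\sum_{k=0}^Np(x_k).\tag{18}$$

To prove this, let $P$ and $P'$ be the projectors at $x_k$ and $x_{k+1}$, and let $V$ be the span of the two orbitals. Their overlap is bounded away from 0 and 1. Thus $P$, $P'$, $[P,P']$ and $[P,[P,P']]$ form a uniformly well-conditioned basis of the operators on $V$. Since $\rho$ preserves commutators, every such operator obeys
$$\|\rho(A)\Psi\|\lesssim\|A\|\,\epsilon_k,\qquad\epsilon_k=\sqrt{p(x_k)}+\sqrt{p(x_{k+1})}.$$
Choose a Hermitian $A$ on $V$ with $\|A\|\le\pi$ and $e^{iA}|x_k\rangle=|x_{k+1}\rangle$. Conjugating $\rho(|x\rangle\langle x_k|)$ by $e^{i\rho(A)}$ gives $\rho(|x\rangle\langle x_{k+1}|)$ plus $\rho$ of an operator on $V$ of norm at most 2. Also $\|(e^{-i\rho(A)}-1)\Psi\|\lesssim\epsilon_k$. Hence $\sqrt{T(x,x_{k+1})}\le\sqrt{T(x,x_k)}+C\epsilon_k$, and Eq. (18) follows from $T(x,x)=p(x)$.

By Eq. (11), $G(v)=\int_xT(x,x+v)$ is a unit-width Gaussian average of $S$, centered at $v$ rotated by $90^\circ$. Together with Eqs. (10), (16) and (18), this gives, for $\delta\le1$,
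$$\int_1^\infty\frac{\bar S\,dq}{q^2}\lesssim\int_{|v|\ge1}\frac{G(v)\,d^2v}{|v|^3},\qquad G(v)\lesssim\min\big(|v|^2,\langle\hat K\rangle+1\big)\quad(|v|\ge1).\tag{19}$$

The third set bounds the gradient of the mean spin. Orient the plane so that $\partial P_x=2^{-1/2}|x,1\rangle\langle x|$, where $\partial=\partial/\partial z$ and $|x,1\rangle$ is the first excited orbital at $x$. Let $d_\sigma$ annihilate that orbital, and let $\Gamma_{\sigma\tau}=\langle d_\tau^\dagger c_\sigma\rangle$. Then $\partial\mathbf m=2^{-1/2}\operatorname{tr}\boldsymbol\sigma\Gamma$, so $|\nabla\mathbf m|\le2\|\Gamma\|_2$.

Now $c_\sigma=c_\sigma\Pi_2+\Pi_0c_\sigma$, and $d_\tau$ commutes with $\Pi_0$. Every normalized combination of the $d_\tau$ has norm one. Row $\sigma$ of $\Gamma$ therefore has length at most $\sqrt{p_2}+\sqrt{p_0}\,\|\Pi_0c_\sigma\Psi\|$. The two numbers $\|\Pi_0c_\sigma\Psi\|^2$ are probabilities of single occupancy, so they sum to at most one. With spin quantized along $\mathbf n$, the spin-down probability is at most $(1-\mathbf m\cdot\mathbf n)/2$. For any right-handed orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ and $\mathbf e=\mathbf e_1+i\mathbf e_2$, we conclude that
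$$|\nabla\mathbf m|\le2\sqrt{p_0}+2\sqrt{2p_2},\qquad|\mathbf e\cdot\partial\mathbf m|\le\sqrt{2p_2}+\sqrt{p_0(1-\mathbf m\cdot\mathbf n)}.\tag{20}$$
The second bound is a quantum form of the first-order equation $\mathbf e\cdot\partial\mathbf n=0$, which Eq. (7) solves.

The fourth inequality expresses the discreteness of charge. Let $\mathbf R_c=-\rho(\mathbf R)$ be the total guiding center. Then
$$\big|1+\operatorname{Re}\langle\rho_{\mathbf q}e^{-i\mathbf q\cdot\mathbf R_c}\rangle\big|\le\sum_{n\ge1}\frac{S(n\mathbf q)-1}{n^2}.\tag{21}$$
All the operators here are functions of the commuting angles $\varphi_i=\mathbf q\cdot\mathbf R_i$, so it suffices to treat one configuration. Give holes $e_i=1$ and electrons $e_i=-1$. Since $\sum e_i=1$, a common shift of the angles makes $\sum e_i\varphi_i=0$. Put $z_n=\sum e_ie^{in\varphi_i}$.

Let $s(\varphi)=\sum_n\sin(n\varphi)/\pi n$, which equals $\frac12-\varphi/2\pi$ on $(0,2\pi)$. The function $I(\varphi)=\sum e_is(\varphi-\varphi_i)-s(\varphi)$ is integer valued. By Parseval's theorem,
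$$\sum_n\frac{|z_n|^2-1}{n^2}=\pi\int_0^{2\pi}(I^2+2Is)\ge\pi\int_0^{2\pi}|I|(1-2|s|)\ge\Big|\int_0^{2\pi}I\sin\varphi\Big|=|\operatorname{Re}z_1-1|.$$
This proves Eq. (21). Averaging uniformly over the direction of $\mathbf q$ and over $q_0\le q\le2q_0$, we find for every $q_0>0$
$$\frac{\pi^2}6\le\operatorname{avg}\sum_n\frac{S(n\mathbf q)}{n^2}\lesssim q_0\int_{q_0}^\infty\frac{\bar S(k)\,dk}{k^2}.\tag{22}$$
The terms with $nq>1$ are bounded by the part $k>1$ of this integral.

Now let $\Psi$ have $K$ reversed spins and $\langle H\rangle-E_\infty\lesssim1/\lambda_K$. Equation (15) gives
$$\delta\lesssim\lambda_K^{-1},\qquad M(\kappa)\equiv\int_0^\kappa\bar S\,dq\lesssim\lambda_K^{-1}+\kappa^2\quad(\kappa\le1).\tag{23}$$
Our goal is to show that, uniformly for $q\le1$,
$$S(\mathbf q)\ge F(\lambda_Kq)^2-o(1).\tag{24}$$
We use the small parameter $\theta=K^{-1/40}$ and the two lengths $a=\theta\sqrt K$ and $\Lambda=\sqrt K/\theta$.

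We first localize the charge. The components of $\mathbf R_c$ are canonically conjugate, so they act on a separate tensor factor of the state space. The translation-invariant operators $\rho_{\mathbf q}^\dagger\rho_{\mathbf q}$ and $D$ do not act on this factor. We may therefore put $\mathbf R_c$ in its oscillator ground state, keeping the old factor as an inert spectator. We claim that then
$$\int_{|x|>\Lambda}p\,d^2x\lesssim\theta.\tag{25}$$

Split $\Psi=\Psi'+\Psi''$ according to whether $D\le\theta$ or $D>\theta$. Since $\langle\Psi'',(1+D)\Psi''\rangle\le2\delta/\theta\ll\theta$, it suffices to treat the normalized $\Psi'$. With $B_x=c_\uparrow(x)c_\downarrow(x)$,
$$\langle\Pi_2(x)\Pi_2(y)\rangle=\|B_xB_y\Psi'\|^2+\langle B_x\Psi',[B_x,B_y^\dagger]B_y\Psi'\rangle.$$
The first term is nonnegative, and the second has modulus $\lesssim e^{-|x-y|^2/4}\sqrt{p_2(x)p_2(y)}$. The same holds for $\Pi_0$, with $B$ and $B^\dagger$ exchanged. For $i=0,2$ it follows that
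$$\Big\|\int_xe^{i\mathbf q\cdot x}\Pi_i\Psi'\Big\|^2\le\Big\|\int_x\Pi_i\Psi'\Big\|^2+Cq\int_xp_i.$$
By Eq. (10), $S(\mathbf q)\le1+C(\theta+q)$ for $q\le1$ in the state $\Psi'$.

Average Eq. (21) with $q_0=1/\Lambda$. The terms with $nq\le1$ contribute at most $C(\theta+\Lambda^{-1}\ln\Lambda)$. By Eq. (19), the others contribute $\lesssim\sqrt K/\Lambda=\theta$. Replacing $e^{-i\mathbf q\cdot\mathbf R_c}$ by 1 costs $O(1/\Lambda)$. So Eq. (10) gives $\operatorname{avg}\int_x(1-\cos\mathbf q\cdot x)p_0\lesssim\theta$. The averaged factor is bounded below for $|x|>\Lambda$, which proves Eq. (25).

A state of definite $K$ has no mean transverse spin. To reveal its texture we use a joint weak measurement of the Arthurs-Kelly type [13]. Cover the disc $|x|\le4\Lambda$ by $O(\theta^{-4})$ grid squares $Q$ of side $a$. Let $\boldsymbol\sigma_Q$ be the average of $\boldsymbol\sigma(x)$ over $Q$, and let $\sigma_\mu$ run over the components of all the $\boldsymbol\sigma_Q$. Put
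$$\Xi(\eta)=\zeta(\eta)\,e^{i\mathcal B}\Psi,\qquad\mathcal B=\sum_\mu\eta_\mu\sigma_\mu ,$$
where $\zeta$ is a normalized product of copies of one smooth bump, scaled to $|\eta_\mu|\le\theta^{-3}$. The unitary Fourier transform $\hat\Xi(\omega)$ defines a probability density $\|\hat\Xi(\omega)\|^2$ and normalized states $\Psi_\omega\propto\hat\Xi(\omega)$. By Plancherel's theorem, the mean over $\omega$ of any expectation value equals its $|\zeta|^2$-average in the states $e^{i\mathcal B}\Psi$.

The one-body kernel of $\mathcal B$ is $h=\int_xP_x\otimes\boldsymbol\beta(x)\cdot\boldsymbol\sigma$, where $\boldsymbol\beta$ is constant on each square and $|\boldsymbol\beta|\lesssim\theta^{-3}/a^2$. Conjugation by $e^{i\mathbf q\cdot\mathbf R}$ translates $\boldsymbol\beta$ through a distance $q$. Therefore
$$\|h\|\lesssim\frac{\theta^{-5}}K,\quad\|h\|_1\lesssim\theta^{-7},\quad\|h\|_2^2\lesssim K^{-7/10},\quad\|[h,e^{i\mathbf q\cdot\mathbf R}]\|_1\lesssim qK^{-3/10}.\tag{26}$$
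In operator norm, conjugation by $e^{i\mathcal B}$ thus changes $\hat K$ by $O(\theta^{-7})$ and $\rho_{\mathbf q}$ by $O(qK^{-3/10})$. It changes $\Pi_i(x)$ by $O(\sum_\sigma\|h|x\sigma\rangle\|)$, whose square has integral $O(K^{-7/10})$. So Eqs. (23) and (25) remain true on average over $\omega$.

The mean variance of $\sigma_\mu$ in $\Psi_\omega$ is at most
$$\int\|(\sigma_\mu-\omega_\mu)\hat\Xi\|^2d\omega=\int\|(\sigma_\mu+i\partial_\mu)\Xi\|^2d\eta\lesssim\theta^6+\|h\|^2.$$
Here we used $-i\partial_\mu e^{i\mathcal B}=\int_0^1e^{ir\mathcal B}\sigma_\mu e^{-ir\mathcal B}dr\,e^{i\mathcal B}$ and $\|[\mathcal B,\sigma_\mu]\|\lesssim\|h\|$.

Put $q_1=\theta^{-1/16}K^{-1/2}$. By Markov's inequality, with probability $1-o(1)$ the state $\Psi_\omega$ satisfies
$$\begin{gathered}\delta\lessapprox K^{-1/2},\qquad M(1/a)\lessapprox K^{-1/2},\qquad\langle\hat K\rangle=K(1+o(1)),\\ \int_{|x|>\Lambda}p\,d^2x\lessapprox\theta,\qquad\sum_\mu\operatorname{Var}\sigma_\mu\lessapprox\theta^2,\qquad q_1\int_{q_1}^1\frac{\bar S\,dq}{q^2}\lessapprox\theta^{1/16}.\end{gathered}\tag{27}$$
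The last bound comes from Eq. (23) on integrating by parts. We now fix such an outcome and take all expectation values in $\Psi_\omega$. The estimates below are uniform over these outcomes.

Let us show that this state is locally ferromagnetic. Choose a bounded integrable $\psi\ge0$ that is at least 1 on the unit disc and whose Fourier transform is supported in the unit disc. Integrate $p_0-p_2$ against $\psi((x-x_0)/a)$. Equation (10) and the Schwarz inequality give, for every $x_0$,
$$\int_{|x-x_0|<a}p\,d^2x\lesssim\sqrt{aM(1/a)}+\delta\lessapprox\theta^{1/2}.\tag{28}$$
Let $\mathbf m_Q=\langle\boldsymbol\sigma_Q\rangle$. Averaging Eqs. (17) and (18) over $x,y\in Q$ gives
$$1-|\mathbf m_Q|^2\lesssim\int_Qp\,d^2x+a^{-2}+\operatorname{Var}\boldsymbol\sigma_Q\lessapprox\theta^{1/2}.\tag{29}$$

Let a subscript $r$ denote the average over a disc of radius $r$ about $x$. By Eq. (20), $|\nabla\mathbf m|^2\lesssim p$. Poincaré's inequality then gives $|\mathbf m_a-\mathbf m_Q|\lessapprox\theta^{1/4}$ on $Q$. For $|x|\ge2\Lambda$, applying it on dyadic discs gives $|\mathbf m_a-\mathbf m_\Lambda|\lessapprox\theta^{1/2}$, while $1-(m_3)_\Lambda\lesssim\theta^2$ by Eq. (10). Hence
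$$1-|\mathbf m_a|\lessapprox\theta^{1/4}\quad\text{in the whole plane}.\tag{30}$$

The unit vector $\mathbf n=\mathbf m_a/|\mathbf m_a|$ is therefore smooth, and by Eq. (10) it tends to $\hat{\mathbf z}$ at infinity. Average Eq. (20) over the disc of radius $a$ about $x$, holding the frame at $\mathbf n(x)$ fixed. This gives
$$\tfrac14|\nabla\mathbf n|^2\le(p_0)_a+\mathcal E,\qquad\int_x|\mathcal E|\lessapprox\theta^{1/4},\qquad\int_x|\mathbf e\cdot\partial\mathbf n|^2\lessapprox\theta^{1/4}.\tag{31}$$
The classical identity [10] reads $\frac14\int_x|\nabla\mathbf n|^2=\mathcal N+\int_x|\mathbf e\cdot\partial\mathbf n|^2$. Here $\mathcal N$ is the integer winding number, with the sign for which Eq. (7) has $\mathcal N=1$. Since $\int_xp_0=1+\delta$, we conclude that $\mathcal N$ is 0 or 1.

Suppose that $\mathcal N=0$, so that $\int_x|\nabla\mathbf n|^2\lessapprox\theta^{1/4}$. For unit vectors $\mathbf n,\mathbf n'$ and $|\mathbf m|\le1$ one has
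$$1-\mathbf m\cdot\mathbf n\le2(1-\mathbf m\cdot\mathbf n')+|\mathbf n-\mathbf n'|^2.$$
Apply this on each square with $\mathbf n'=\mathbf m_Q/|\mathbf m_Q|$. Summing the first bound in Eq. (29), and using Poincaré's inequality, we get $\int_{|x|<4\Lambda}(1-\mathbf m\cdot\mathbf n)\,d^2x\lessapprox a^2$.

We use this to improve the bound on $G(v)$ for $1\le|v|\le\Lambda$. In the region $|x|\le2\Lambda$, apply Eq. (16) with axis $\mathbf n(x)$, and the last inequality with $\mathbf n'=\mathbf n(x+v)$. This region contributes $\lessapprox a^2+\theta^{1/4}|v|^2$. By Eq. (18), the region $|x|>2\Lambda$ contributes $\lessapprox\theta|v|^2$. For $|v|>\Lambda$ we have $G\lesssim K\le\theta^2|v|^2$. Thus for all $|v|\ge1$,
$$G(v)\lessapprox\min\big(|v|^2,\;a^2+\theta^{1/4}|v|^2,\;K\big).$$
Equation (19) now gives
$$q_1\int_1^\infty\frac{\bar S\,dq}{q^2}\lessapprox q_1\big(a+\theta^{1/8}\sqrt K\big)\lesssim\theta^{1/16}.$$
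With the last bound of Eq. (27), this contradicts Eq. (22) at $q_0=q_1$. Therefore $\mathcal N=1$.

At this point we invoke the rigidity theorem of Bernand-Mantel, Muratov and Simon [14], who used it to obtain sharp asymptotics for classical skyrmions in magnetic films. In our orientation it says the following. For every finite-energy unit vector field with $\mathcal N=1$, there is a skyrmion $\mathbf n^*=O\,\mathbf n^0((x-x_*)/\lambda_*)$, with $O\in SO(3)$, such that
$$\int|\nabla(\mathbf n-\mathbf n^*)|^2d^2x\le C\Big(\int|\nabla\mathbf n|^2d^2x-8\pi\Big),\tag{32}$$
where $C$ is universal. In our case the right side is $\lessapprox\theta^{1/4}$. The two sides of the first inequality in Eq. (31) have equal integrals up to the same error. Hence
$$\int_x\Big|(p_0)_a-\tfrac14|\nabla\mathbf n^*|^2\Big|\lessapprox\theta^{1/8},\qquad\sqrt{S(\mathbf q)}\ge|\langle\rho_{\mathbf q}\rangle|\ge F(\lambda_*q)-o(1).\tag{33}$$
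The second bound follows from the first and Eq. (10), since averaging over a disc cannot increase the modulus of a Fourier transform.

It remains to prove that $\lambda_*\le(1+o(1))\lambda_K$, and for this we may assume $\lambda_*\ge\lambda_K$. We first fix the orientation. Equations (27) and (33) give $\lambda_*+|x_*|\lesssim\Lambda$. Let $\mathbf c$ be the mean of $\mathbf n-\mathbf n^*$ on the disc of radius $\lambda_*$ about $x_*$. By Poincaré's inequality and $|\mathbf n|=1$, the function $2\mathbf c\cdot\mathbf n^*+|\mathbf c|^2$ tends to zero in mean square on this disc. There $\mathbf n^*$ has a fixed nondegenerate covariance, up to the rotation $O$, so $\mathbf c\to0$.

After $O(\ln K)$ doublings of the radius, the mean of $\mathbf n-\mathbf n^*$ on the disc of radius $\Lambda/\theta$ is still $o(1)$. On that disc $\mathbf n$ has mean $\hat{\mathbf z}+o(1)$, by Eqs. (10) and (30), while $\mathbf n^*$ has mean $O\hat{\mathbf z}+o(1)$. Thus $O\hat{\mathbf z}\to\hat{\mathbf z}$.

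The strength of the tail is measured, in polar coordinates about $x_*$, by
$$d(r)=\int_{|x-x_*|<r}\partial m_+\,d^2x=\frac r2\int_0^{2\pi}m_+e^{-i\varphi}d\varphi.$$
Put $r_1=\lambda_*\ln K$. The average of $d$ over $[r_1,2r_1]$ is $\int\chi\,\partial m_+d^2x$, for a radial cutoff $\chi$ with $|\nabla\chi|\le1/r_1$. We replace $\mathbf m$ in this integral successively by $\mathbf m_a$, $\mathbf n$ and $\mathbf n^*$. After integration by parts, the first step costs $\lesssim\|\mathbf m-\mathbf m_a\|_{L^2}\lesssim a$, and the second costs $\lessapprox r_1\theta^{1/4}$. By Eq. (32), the third costs $\lessapprox r_1\theta^{1/8}$. All three errors are $o(\lambda_*)$. Equation (7) and $O\hat{\mathbf z}\to\hat{\mathbf z}$ then show that the average has modulus $2\pi\lambda_*(1+o(1))$.

By Eq. (33), the integral of $p_0$ outside radius $r_1$ is $\lesssim(\ln K)^{-2}$. Apply Eq. (20) with the fixed axis $\hat{\mathbf z}$. The Schwarz inequality and Eq. (10) give, for $r\ge r_1$,
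$$|d(r)-d(r_1)|\lesssim r\sqrt\delta+\frac{\sqrt K}{\ln K}.\tag{34}$$
The right side is $o(\lambda_*)$ out to $r_2=\lambda_*K^{1/4}(\ln K)^{-C}$, for a suitable constant $C$. So $|d(r)|=2\pi\lambda_*(1+o(1))$ throughout $[r_1,r_2]$. Since $|m_+|^2\le4\langle c_\downarrow^\dagger c_\downarrow\rangle$,
$$\langle\hat K\rangle\ge\frac1{8\pi}\int|m_+|^2d^2x\ge\frac1{4\pi^2}\int_{r_1}^{r_2}|d(r)|^2\frac{dr}r=\Big(\frac14+o(1)\Big)\lambda_*^2\ln K.\tag{35}$$
This is the required bound $\lambda_*\le(1+o(1))\lambda_K$.

Because $F$ decreases continuously from 1 to 0, Eq. (33) now holds with $\lambda_K$ in place of $\lambda_*$. We average over $\omega$ and return to $\Psi$ through Eq. (26). This proves Eq. (24).

Finally, take $\kappa=\lambda_K^{-3/4}$ in Eq. (15). Then $w-w_\kappa\to1$ uniformly for $q\le t_0/\lambda_K$, so
$$2\lambda_K(\langle H\rangle-E_\infty)\ge\int_0^{t_0}\bar S(t/\lambda_K)\,dt-o(1)\ge\int_0^{t_0}F^2dt-o(1).\tag{36}$$
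Letting $t_0\to\infty$ gives the lower bound in Eq. (4), and proves (i). For the states in (ii), the left side of Eq. (36) tends to $\int_0^\infty F^2$. Since Eq. (24) is a pointwise lower bound and $t_0$ is arbitrary, Eq. (5) follows.

Next we consider two units of charge. In the state (8) with $Z=2$ we have $u_j^2\lesssim\min(1,\lambda^4/j^2)$. Hence $\langle\hat K\rangle\lesssim\lambda^2$, with no logarithm. Taking $\lambda=g^{-1/3}$ in Eq. (9) gives a total energy, including the Zeeman term, of at most $2E_\infty+Cg^{1/3}$. Two separated skyrmions cost $\Delta(g)$. By Eq. (6), which we derive next, this is larger for all small $g$. That proves (iv), and shows that the binding energy is at least $(1-o(1))[\Delta(g)-2E_\infty]$.

We now turn to the gap as a function of Zeeman energy, the quantity probed in tilted-field experiments. Equation (4) and monotonicity give $E(K)>E_\infty$ for every $K$, so $K_g\to\infty$ as $g\to0$. Let $K_*$ be the right side of the second relation in Eq. (6). For $K=yK_*$, with $y$ in a compact subset of $(0,\infty)$, Eq. (4) becomes
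$$E(K)+gK-E_\infty=gK_*\big[2y^{-1/2}+y+o(1)\big].\tag{37}$$
The Zeeman term excludes large $y$, and the monotonicity of $E$ excludes small $y$. The function $2y^{-1/2}+y$ has its unique minimum, equal to 3, at $y=1$. This proves Eq. (6).

On any interval $g\ge g_0>0$ only finitely many $K$ compete in Eq. (3). There $\Delta$ is concave and piecewise linear, with slope $2K_g+1$. The slope diverges as $g\to0$, so there are infinitely many kinks, which completes (iii). The coefficient per skyrmion is $\frac3{32}(3\pi^4)^{1/3}\approx0.622$, the corrected sigma-model value of Ref. [8]. The sample thickness changes $E_\infty$ but not this coefficient.

In conclusion, we have derived the energy, spin and charge structure factor of large quantum Hall skyrmions from the projected Coulomb Hamiltonian. The kinks found in small systems [4] belong to an infinite sequence, and the predicted pairing survives quantum fluctuations. We have not proved the exact assignment $L=S$ on a finite sphere. Nor have we estimated the $o(1)$ terms, which are expected to decay only logarithmically [8].

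&nbsp;

[1] S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993); see also D.-H. Lee and C. L. Kane, Phys. Rev. Lett. **64**, 1313 (1990).

[2] H. A. Fertig, L. Brey, R. Côté and A. H. MacDonald, Phys. Rev. B **50**, 11018 (1994).

[3] S. E. Barrett *et al.*, Phys. Rev. Lett. **74**, 5112 (1995); A. Schmeller *et al.*, *ibid.* **75**, 4290 (1995).

[4] X. C. Xie and S. He, arXiv:cond-mat/9507054.

[5] A. H. MacDonald, H. A. Fertig and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[6] M. Abolfath *et al.*, arXiv:cond-mat/9705125; K. Lejnell, A. Karlhede and S. L. Sondhi, arXiv:cond-mat/9809267.

[7] Q. Gao and E. Khalaf, arXiv:2605.05292.

[8] D. Lilliehöök, K. Lejnell, A. Karlhede and S. L. Sondhi, arXiv:cond-mat/9704121.

[9] Yu. V. Nazarov and A. V. Khaetskii, arXiv:cond-mat/9703159.

[10] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

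[11] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[12] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, Berlin, 1999).

[13] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[14] A. Bernand-Mantel, C. B. Muratov and T. M. Simon, Arch. Ration. Mech. Anal. **239**, 219 (2021), Theorem 2.4, applied here to $-\mathbf n$; see also P. M. Topping, arXiv:2009.10459.
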